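\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}

\title{Optimal bounds on the field and matter shares of the Casimir energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Casimir energy is a zero-point energy of combined matter-field modes. We determine how it can be divided between the field and the matter, for linear dielectric or metallic bodies of any shape and to all orders in the coupling. The field holds between $-1$ and $3$ times the total. The share of the matter is at most $2(1-\sqrt\eta)$ in magnitude, where $\eta$ is the ratio of the energy to its ideal-conductor limit. These bounds follow from a set of inequalities which we prove to be complete. For isotropic half-spaces the field always supplies more than half of the energy and of the pressure. As a consequence, retardation always weakens the Lifshitz pressure.
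\end{abstract}

\maketitle

\section{INTRODUCTION}

Neutral bodies in vacuum interact even in their ground state. Casimir obtained the interaction of two ideal mirrors from the zero-point energy of the electromagnetic (EM) field \cite{casimir}, and Lifshitz treated real materials \cite{lifshitz}. The force has been measured accurately \cite{review}, and the energy of bodies of any shape can now be written as a determinant \cite{kenneth,emig}.

Where this energy belongs is less clear, because the same force follows from fluctuations of the matter \cite{schwinger,milonni}. Koashi and Ueda \cite{koashi} diagonalized the Hamiltonian of the field coupled to a lossless dielectric. They showed that the Casimir energy is the change in zero-point energy of combined modes, so that both field and matter contribute. They also argued that it can be attributed to the matter alone, but hardly to the field alone. They did not determine the sizes or the signs of the two contributions.

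The Hamiltonian approach has since been carried over to absorbing and inhomogeneous media \cite{philbin,rosa,intravaia}. For ideal conductors and for scalar transmission problems, the mode sum has been defined rigorously as a relative trace \cite{strohmaier}. Positivity arguments have given general constraints on the total force \cite{kenneth,rahi,venkataram}. On the question of attribution, Jaffe \cite{jaffe} and Nikoli\'c \cite{nikolic} have stressed the role of the coupling to charges. The field energy has been computed in the gap between plasma half-spaces \cite{sopova}, and the storage of vacuum energy in material degrees of freedom has been discussed for molecular dielectrics \cite{donaire}. To our knowledge, however, no general result says how the energy is divided. How large can the share of the matter be? Does it survive for good conductors? Can it be inferred from the total?

The purpose of this paper is to answer these questions. We split the Casimir energy $E<0$ into the kinetic and potential energies of the matter and the electric and magnetic energies of the field. The four parts will be shown to have the form
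\begin{equation}
\Delta K=kE,\qquad \Delta U=-uE,\qquad
\Delta W_E=(\tfrac12+u)E,\qquad \Delta W_B=(\tfrac12-k)E,
\label{parts}
\end{equation}
where
\begin{equation}
u\ge0,\qquad k\ge0,\qquad \sqrt\rho\le\frac{u+k}{2}\le1-\sqrt\eta .
\label{main}
\end{equation}
Here $\rho$ is the ratio of $E$ to the pairwise sum of retarded van der Waals energies, and $\eta$ is the ratio of $E$ to its ideal-conductor limit. No further closed constraint relates $u$, $k$, $\rho$ and $\eta$ in general.

Section~\ref{sec:energies} defines the four parts, shows that they need no cutoff, and derives Eq.~(\ref{parts}). Section~\ref{sec:bounds} proves the inequalities (\ref{main}) and their optimality. Section~\ref{sec:plates} extends them to the pressure between half-spaces and shows that $k<1/2$ in that geometry. Section~\ref{sec:theories} returns to the field and matter interpretations, and Sec.~\ref{sec:summary} collects the conclusions.

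\section{ENERGIES OF THE FIELD AND THE MATTER}
\label{sec:energies}

\subsection{Formulation of the problem}

We work at zero temperature and set $\hbar=c=\epsilon_0=1$. The field occupies a region $V$, which is either all of space or a cavity with a perfectly conducting wall. Two bodies occupy regions $V_1$ and $V_2$. We assume that $V_1$ is bounded and that its distance from $V_2$ and from the wall exceeds some $d_0>0$. The bodies need not be smooth or connected.

Let $\Omega\ge0$ be the square root of $\nabla\times\nabla\times$, acting on square-integrable vector fields in $V$ with the boundary condition of the wall. Fields in its kernel are called longitudinal, and fields orthogonal to them transverse.

The mass-weighted displacements of the charges in body $i$ form a vector $x_i$ in a real separable Hilbert space. Their free frequencies are given by a self-adjoint operator $\omega_i\ge0$. They produce a polarization $g_ix_i$ supported in $V_i$, where $g_i$ is a bounded linear map. We write $x=(x_1,x_2)$, $\omega=\omega_1\oplus\omega_2$ and ${\bf P}=gx=g_1x_1+g_2x_2$. The susceptibility at imaginary frequency $i\xi$ is
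\begin{equation}
\chi_i(\xi)=g_i(\omega_i^2+\xi^2)^{-1}g_i^\dagger .
\label{chi}
\end{equation}
The medium of Ref.~\cite{koashi} is the case $\chi=\sum_j\omega_{pj}^2/(\omega_{0j}^2+\xi^2)$. A continuous spectrum of $\omega_i$ describes absorption \cite{huttner,philbin}, including that of a Drude metal; the reservoir is then part of the matter. Inhomogeneous, anisotropic and nonlocal media are allowed.

The Coulomb-gauge Hamiltonian of Ref.~\cite{koashi} reads
\begin{equation}
H=\tfrac12\|p_x-g^\dagger{\bf A}\|^2+\tfrac12\|\omega x\|^2
+\tfrac12\|{\bf E}\|^2+\tfrac12\|{\bf B}\|^2
\equiv K+U+W_E+W_B,
\label{H}
\end{equation}
where $p_x$ is conjugate to $x$ and ${\bf E}+{\bf P}$ is transverse. Each of the four terms is gauge invariant, and no interaction term is left over. The field energy $W_E+W_B$ is the integral of the usual local density, inside and outside the bodies. It includes the Coulomb energy.

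For any ground-state quantity $X(g_1,g_2)$, we define its interaction part by
\begin{equation}
\Delta X=X(g_1,g_2)-X(g_1,0)-X(0,g_2)+X(0,0).
\end{equation}
In free space the subtracted terms do not depend on the positions of the bodies.

\subsection{Ground-state fluctuations}

Following Power and Zienau \cite{power}, we pass to the canonical pairs $(x,v)$ and $(q,p)$ given by $v=p_x-g^\dagger{\bf A}$, $\Omega q={\bf E}+{\bf P}$ and $p=\Omega{\bf A}$, with $q$ transverse. Then $K=\frac12\|v\|^2$, $W_B=\frac12\|p\|^2$, and
\begin{equation}
U+W_E=\tfrac12\|L(x,q)\|^2,\qquad L(x,q)=(\omega x,\ \Omega q-gx)=(\omega x,{\bf E}).
\end{equation}
The frequency operator of the combined modes is $(L^\dagger L)^{1/2}$. In the ground state the covariance of $(v,p)$ is therefore $\frac12(L^\dagger L)^{1/2}$, and that of $(\omega x,{\bf E})$ is $\frac12(LL^\dagger)^{1/2}$. Thus $\Delta K$ and $\Delta W_B$ are the traces of the matter and field blocks of $\frac14\Delta(L^\dagger L)^{1/2}$. In the same way $\Delta U$ and $\Delta W_E$ come from $\frac14\Delta(LL^\dagger)^{1/2}$.

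For $A=L^\dagger L$ or $LL^\dagger$, the spectral theorem gives, in the sense of quadratic forms,
\begin{equation}
\tfrac14\Delta A^{1/2}=-\int_0^\infty\frac{d\xi}{2\pi}\,\Delta\frac{\xi^2}{A+\xi^2}.
\label{sqrt}
\end{equation}
To evaluate the resolvents we introduce
\begin{equation}
G=\frac{\xi^2}{\Omega^2+\xi^2},\qquad a=g(\omega^2+\xi^2)^{-1/2},\qquad M=a^\dagger Ga .
\end{equation}
Note that $0\le G\le1$ and $0\le M\le\|g\|^2/\xi^2$. We also define
\begin{equation}
C_K=\frac{\xi}{\sqrt{\omega^2+\xi^2}},\quad
C_U=\frac{\omega}{\sqrt{\omega^2+\xi^2}},\quad
C_B=\sqrt{G(1-G)}\,a,\quad C_E=Ga,
\end{equation}
which satisfy
\begin{equation}
C_K^\dagger C_K+C_U^\dagger C_U=1,\qquad C_B^\dagger C_B+C_E^\dagger C_E=M.
\label{sum}
\end{equation}
The two operators have the block forms
\begin{equation}
L^\dagger L=\begin{pmatrix}\omega^2+g^\dagger g&-g^\dagger\Omega\\-\Omega g&\Omega^2\end{pmatrix},\qquad
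LL^\dagger=\begin{pmatrix}\omega^2&-\omega g^\dagger\\-g\omega&\Omega^2+gg^\dagger\end{pmatrix}.
\end{equation}
Block inversion gives the following diagonal blocks of $\xi^2(A+\xi^2)^{-1}$:
\begin{equation}
\begin{array}{c|cc}
A&\text{matter}&\text{field}\\ \hline
L^\dagger L&C_K(1+M)^{-1}C_K^\dagger&\quad G+C_B(1+M)^{-1}C_B^\dagger\\
LL^\dagger&1-C_U(1+M)^{-1}C_U^\dagger&\quad G-C_E(1+M)^{-1}C_E^\dagger
\end{array}
\end{equation}

Now write $M=M_0+N$, where $M_0=M_{11}\oplus M_{22}$ acts within the bodies and $N$ connects them. The operation $\Delta$ removes the terms $1$ and $G$, and it replaces $(1+M)^{-1}$ by
\begin{equation}
Z=(1+M)^{-1}-(1+M_0)^{-1}.
\end{equation}
We thus obtain
\begin{equation}
\Delta K=-J_K,\quad \Delta W_B=-J_B,\quad \Delta U=J_U,\quad \Delta W_E=J_E,\qquad
J_\alpha=\int_0^\infty\frac{d\xi}{2\pi}\Tr C_\alpha ZC_\alpha^\dagger .
\label{J}
\end{equation}

\subsection{Convergence}

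We next show that the integrals behind Eq.~(\ref{J}) converge in trace norm. Let ${\bf P}_2$ be supported in $V_2$, and put ${\bf h}=G{\bf P}_2$. Away from $V_2$ this field obeys $\nabla\times\nabla\times{\bf h}+\xi^2{\bf h}=0$. Hence $\nabla\cdot{\bf h}=0$ and $\nabla^2{\bf h}=\xi^2{\bf h}$ there. Its mean over a sphere of radius $r<d_0$ centered in $V_1$ is therefore its central value times $\sinh(\xi r)/\xi r$.

Choose a smooth radial function $f\ge0$, not identically zero, supported in $d_0/2<r<d_0$. Then in $V_1$
\begin{equation}
G{\bf P}_2=\left[\int f(r)\frac{\sinh\xi r}{\xi r}\,d^3r\right]^{-1}f*(G{\bf P}_2).
\label{mean}
\end{equation}
The prefactor is $O(e^{-\xi d_0/4})$. Convolution with $f$ maps square-integrable fields boundedly into every Sobolev space on a ball containing $V_1$. After restriction to $V_1$, its singular values thus decrease faster than any power. In particular $N$ is of trace class.

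The nonzero eigenvalues of $\tilde N=(1+M_0)^{-1/2}N(1+M_0)^{-1/2}$ occur in pairs $\pm\nu_n$, with $\nu_1\ge\nu_2\ge\cdots$. They obey
\begin{equation}
\nu_n\le{\rm const}\times\xi^{-2}e^{-\xi d_0/4}n^{-4},\qquad
1-\nu_n\ge(1+\|g\|^2/\xi^2)^{-1}.
\label{nu}
\end{equation}
The first bound follows from Eq.~(\ref{mean}), and the second from $1+\tilde N\ge(1+M_0)^{-1}$. Together they show that $\sum_n\nu_n$ is $O(\xi^{-1/2})$ at small $\xi$ and exponentially small at large $\xi$.

With $S=(1+M_0)^{-1/2}(1+\tilde N)^{-1/2}$ we have $Z=-S\tilde NS^\dagger$ and $SS^\dagger=(1+M)^{-1}$. Equation~(\ref{sum}) gives $C_\alpha^\dagger C_\alpha\le1+M$, so that $\|C_\alpha S\|\le1$. The trace norm of $C_\alpha ZC_\alpha^\dagger$ is therefore at most $2\sum_n\nu_n$, which is integrable. Each of the four energies is an absolutely convergent sum over modes.

\subsection{Sum of the four parts}

The known determinant formula \cite{kenneth,emig} is, in the present notation,
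\begin{equation}
\cE\equiv-E=\int_0^\infty\frac{d\xi}{2\pi}\,I(\xi),\qquad
I=-\ln\det[1+(1+M_0)^{-1}N]=-\sum_n\ln(1-\nu_n^2).
\label{det}
\end{equation}
We exclude the trivial case $\cE=0$. From $-\ln(1-\nu^2)\le-\nu\ln(1-\nu)$ and Eq.~(\ref{nu}) we get $I\le\ln(1+\|g\|^2/\xi^2)\sum_n\nu_n$. Hence $\cE$ is finite, and $\xi I$ vanishes at both ends of the integral.

Two identities connect $E$ with the four parts. First, by Eq.~(\ref{sum}),
\begin{equation}
\sum_\alpha\Tr C_\alpha ZC_\alpha^\dagger=\Tr(1+M)Z=-\Tr N(1+M_0)^{-1}=0,
\end{equation}
because the last operator has no diagonal blocks. This is the virial relation
\begin{equation}
\Delta K+\Delta W_B=\Delta U+\Delta W_E .
\label{virial}
\end{equation}

Second, let $\Gamma^{-1}=\omega^2+\xi^2+g^\dagger Gg$, and split it into its block-diagonal part $\Gamma_0^{-1}$ and the remainder $Y$. Then $I=-\ln\det(1+\Gamma_0Y)$ and
\begin{equation}
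\Gamma-\Gamma_0=-\Gamma_0Y\Gamma=(\omega^2+\xi^2)^{-1/2}Z(\omega^2+\xi^2)^{-1/2}.
\end{equation}
Under a variation of parameters,
\begin{equation}
-\delta I=\Tr\Gamma\,\delta Y+\Tr(\Gamma-\Gamma_0)\,\delta\Gamma_0^{-1}
=\Tr(\Gamma-\Gamma_0)\,\delta\Gamma^{-1},
\label{var}
\end{equation}
where we used $\Tr\Gamma_0\,\delta Y=0$. We may vary $\xi$, since Eq.~(\ref{mean}) shows that $Y$ is differentiable in trace norm. With $\xi\,dG/d\xi=2G(1-G)$ this gives
\begin{equation}
-\frac\xi2\frac{dI}{d\xi}=\Tr C_KZC_K^\dagger+\Tr C_BZC_B^\dagger .
\end{equation}
Integration by parts yields $\Delta K+\Delta W_B=E/2$.

Together with Eq.~(\ref{virial}), this shows that the four parts add up to $E$. It also proves Eq.~(\ref{parts}), with $u=\Delta U/\cE$ and $k=-\Delta K/\cE$. The share of the field is
\begin{equation}
\phi\equiv\frac{\Delta W_E+\Delta W_B}{E}=1+u-k,
\label{phi}
\end{equation}
and that of the matter is $1-\phi$.

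\section{BOUNDS FOR BODIES OF ARBITRARY SHAPE}
\label{sec:bounds}

\subsection{Signs of the matter energies}

The block of $Z$ that acts within body 1 is
\begin{equation}
Z_{11}=\left[1+M_{11}-M_{12}(1+M_{22})^{-1}M_{21}\right]^{-1}-(1+M_{11})^{-1}.
\end{equation}
The operator in square brackets is positive and does not exceed $1+M_{11}$. Hence $Z_{11}\ge0$, and similarly $Z_{22}\ge0$. Since $C_K$ and $C_U$ do not mix the bodies, Eq.~(\ref{J}) gives
\begin{equation}
u\ge0,\qquad k\ge0 .
\end{equation}
The argument applies to each matter oscillator separately. The presence of the other body never raises its kinetic energy and never lowers its potential energy.

\subsection{Dependence on the density}

Let us divide all number densities by $\zeta>0$, so that $\chi_i\to\chi_i/\zeta$ and $M\to M/\zeta$. We denote the resulting value of Eq.~(\ref{det}) by $\cE(\zeta)$. Its integrand is $I=-\ln\det[1+(\zeta+M_0)^{-1}N]$, and $-\partial I/\partial\zeta=\Tr Z$ at $\zeta=1$. By Eqs.~(\ref{sum}) and (\ref{J}),
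\begin{equation}
u+k=-\cE'(1)/\cE(1).
\label{slope}
\end{equation}

We now switch on the coupling between the bodies gradually. The operator
\begin{equation}
M_t=M_0+tN=(1-t)M_0+tM,\qquad 0\le t\le1,
\end{equation}
is nonnegative. The function $-\ln\det[1+t(\zeta+M_0)^{-1}N]$ vanishes at $t=0$. Its derivative is $-\Tr(\zeta+M_t)^{-1}N$, which also vanishes there. Taylor's formula with remainder therefore gives exactly
\begin{equation}
I=\int_0^1dt\,(1-t)\Tr\left[(\zeta+M_t)^{-1}N(\zeta+M_t)^{-1}N\right].
\end{equation}
Let $\Pi_t$ be the spectral projections of $M_t$. The quantity $\Tr[\Pi_t(d\lambda)N\Pi_t(d\lambda')N]$ is the squared Hilbert--Schmidt norm of $\Pi_t(d\lambda)N\Pi_t(d\lambda')$, and defines a positive measure on $\lambda,\lambda'\ge0$. Integrating it with $(1-t)\,dt\,d\xi/2\pi$, we obtain a positive measure $\mu$, independent of $\zeta$, such that
\begin{equation}
\cE(\zeta)=\int\frac{d\mu(\lambda,\lambda')}{(\zeta+\lambda)(\zeta+\lambda')}.
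\label{rep}
\end{equation}
This form also justifies differentiation under the integral sign. The interpolation used here is familiar from second-order trace formulas \cite{koplienko}. The idea of deriving bounds from a positive spectral measure comes from the theory of composites \cite{bergman}.

Both limits of Eq.~(\ref{rep}) exist by monotone convergence, possibly with the value $+\infty$. At low density,
\begin{equation}
\cE_{\rm pair}\equiv\lim_{\zeta\to\infty}\zeta^2\cE(\zeta)
=\int_0^\infty\frac{d\xi}{2\pi}\Tr\chi_1G\chi_2G .
\end{equation}
For local media this is the sum of the Casimir--Polder energies of all pairs of volume elements, with no local-field correction \cite{polder,milton}. At high density,
\begin{equation}
\cE_{\rm id}\equiv\lim_{\zeta\to0}\cE(\zeta).
\end{equation}
For local isotropic media the permittivity then tends to infinity at every $\xi$, which is the usual limit of ideal conductors of the same shapes. In general it is the limit in which the available polarization modes screen perfectly. We set $\rho=\cE/\cE_{\rm pair}$ and $\eta=\cE/\cE_{\rm id}$. The latter is the customary reduction factor \cite{lambrecht}.

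The bounds rest on one elementary fact. For a smooth positive function $h(\zeta)$, concavity of $h^{-1/2}$ is equivalent to
\begin{equation}
3h'^2\le2hh''.
\label{cone}
\end{equation}
This property is preserved by positive superposition, because the Schwarz inequality gives
\begin{equation}
3\left(\int h'\right)^2\le2\left(\int\sqrt{hh''}\right)^2\le2\int h\int h''.
\label{schwarz}
\end{equation}
The integrand of Eq.~(\ref{rep}) has the property, since $\sqrt{(\zeta+\lambda)(\zeta+\lambda')}$ is concave. Therefore {\it $\psi=\cE^{-1/2}$ is a concave function of the inverse density $\zeta$.}

The slope of $\psi$ at $\zeta=1$ is at least its asymptotic slope, and at most the slope of the chord from $0$ to $1$:
\begin{equation}
\cE_{\rm pair}^{-1/2}\le\psi'(1)\le\cE^{-1/2}-\cE_{\rm id}^{-1/2}.
\label{chord}
\end{equation}
By Eq.~(\ref{slope}), $\psi'(1)/\psi(1)=(u+k)/2$. Dividing Eq.~(\ref{chord}) by $\psi(1)$ completes the proof of the inequalities (\ref{main}). Since $|u-k|\le u+k$, {\it for all shapes and all media of the form (\ref{chi}) the share of the field obeys}
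\begin{equation}
2\sqrt\eta-1\le\phi\le3-2\sqrt\eta .
\label{share}
\end{equation}

\subsection{Optimality}
\label{sec:optimal}

We now construct bodies in free space that fill the region (\ref{main}). There the kernel of $G$ is $(\xi^2-\nabla\nabla)e^{-\xi r}/4\pi r$.

Take two identical unit balls whose centers are a distance $R$ apart on the $z$ axis. Give each a single collective mode with polarization profile $\boldsymbol\beta$, of one of two types.

(i) In an electric pair, $\omega=1$ and $\boldsymbol\beta\propto{\bf e}_z$. This is a dipolar surface plasmon.

(ii) In a magnetic pair, $\omega=0$ and $\boldsymbol\beta\propto{\bf e}_z\times{\bf r}\propto\nabla\times[{\bf e}_z\max(1-r^2,0)]$. This is a free rotation of the charges, and it is transverse.

In both cases $M$ is a $2\times2$ matrix with diagonal elements $m(\xi)$ and off-diagonal elements $n(\xi)$, so that
\begin{equation}
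I=-\ln\left[1-\frac{n^2}{(\zeta+m)^2}\right].
\end{equation}
For type (i), $m=\langle\boldsymbol\beta,G\boldsymbol\beta\rangle/(1+\xi^2)$, and the numerator increases from $\|\boldsymbol\beta\|^2/3$ to $\|\boldsymbol\beta\|^2$. For type (ii), $m=\langle\boldsymbol\beta,(\xi^2-\nabla^2)^{-1}\boldsymbol\beta\rangle$. Thus $m$ is continuous on $\xi\ge0$ and bounded below by a positive multiple of $(1+\xi^2)^{-1}$. The amplitude of $\boldsymbol\beta$ can be chosen to give $m(0)$ any value $\lambda>0$.

By the mean-value property used in Eq.~(\ref{mean}), each ball acts on the other as a point dipole along the axis. Hence
\begin{equation}
n(\xi)=\gamma(\xi)\,(1+\xi R)\,e^{-\xi R}/R^3,
\end{equation}
where the form factor $\gamma$ is continuous and independent of $R$, with $\gamma(0)\ne0$ and $\gamma=O(e^{2\xi})$.

Take $\xi R$ as the integration variable and let $R\to\infty$. Dominated convergence gives $R^7\cE_{\rm pair}\to C$ for some $C>0$. It also gives $R^7\cE(\zeta)\to C/(\zeta+\lambda)^2$ for every $\zeta\ge0$, and the same for the derivative at $\zeta=1$. The factor $C_K^2$ tends to $0$ for type (i) and equals $1$ for type (ii). With $w=1/(1+\lambda)$, which is arbitrary in $(0,1)$, we find
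\begin{equation}
\left(u,k,\frac1\rho,\frac1\eta\right)\to
\begin{cases}
\left(2w,\ 0,\ w^{-2},\ (1-w)^{-2}\right)&\text{for type (i)},\\
\left(0,\ 2w,\ w^{-2},\ (1-w)^{-2}\right)&\text{for type (ii)}.
\end{cases}
\label{extreme}
\end{equation}
Both bounds on $u+k$ become equalities.

These pairs can be mixed. Scaling the lengths of a pair by a factor, and its frequencies and couplings by the inverse factor, divides all its energies by that factor. Place several scaled pairs at mutual distances of order $\Lambda$, and assign one ball of each pair to each body. The elements of $M$ between different pairs are $O(e^{-c_1\xi\Lambda}/\Lambda)$ with $c_1>0$, also after division by the square roots of the diagonal elements. All the energies therefore become additive as $\Lambda\to\infty$. The vector $(u,k,1/\rho,1/\eta)$ tends to the average over the pairs, weighted by their energies, and these weights are arbitrary.

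Consider finally any interior point of the region (\ref{main}). With $w_0=(u+k)/2$, it has $1/\rho=w_0^{-2}+A_1$ and $1/\eta=(1-w_0)^{-2}+A_2$, where $A_1,A_2>0$. Take an electric and a magnetic pair with $w=w_0$, with weights in the ratio $u:k$ and of sum one. Add a pair with $w=\varepsilon$ and weight $A_1\varepsilon^2$, and a pair with $w=1-\varepsilon$ and weight $A_2\varepsilon^2$. As $\varepsilon\to0$, the normalized average tends to the given point.

Therefore {\it the inequalities (\ref{main}) describe exactly the closure of the set of attainable values of $(u,k,\rho,\eta)$.} In particular, both bounds in Eq.~(\ref{share}) are optimal for every $\eta$.

\section{PARALLEL PLATES}
\label{sec:plates}

\subsection{Division of the pressure}

Consider two homogeneous, local, isotropic half-spaces separated by a vacuum gap $d$. Their susceptibilities may differ. Each has the form $\chi_i(\xi)=\int d\sigma_i(\omega)/(\omega^2+\xi^2)$ with a finite positive measure $\sigma_i\ne0$. Hence $\xi^2\chi_i$ is nondecreasing, and
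\begin{equation}
0<\theta_i\equiv-\frac{\xi}{2\chi_i}\frac{d\chi_i}{d\xi}\le1 .
\end{equation}

Let $X$ denote either $\cE$ per unit area or the attractive pressure $F$, which is minus the derivative of the former with respect to $d$. The Lifshitz formula \cite{lifshitz} is
\begin{equation}
X=\int_0^\infty d\kappa\,w(\kappa)\int_0^1dy\,\Phi,\qquad
\Phi=\ell(z)+\ell(\tilde z),\qquad
z=r_1r_2e^{-2\kappa d},\quad \tilde z=\tilde r_1\tilde r_2e^{-2\kappa d},
\label{lif}
\end{equation}
with the reflection amplitudes
\begin{equation}
r_i=\frac{s_i-1}{s_i+1},\qquad
\tilde r_i=\frac{\epsilon_i-s_i}{\epsilon_i+s_i},\qquad
s_i=\sqrt{1+y^2\chi_i},\qquad \epsilon_i=1+\chi_i .
\end{equation}
The susceptibilities are evaluated at $\xi=\kappa y$. For the energy, $w=\kappa^2/4\pi^2$ and $\ell(z)=-\ln(1-z)$. For the pressure, $w=\kappa^3/2\pi^2$ and $\ell(z)=z/(1-z)$. Since $\epsilon_i\ge s_i^2$, we have $\tilde r_i\ge r_i$, with equality at $y=1$.

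Equations (\ref{J}) and (\ref{var}) show that $k$ and $u$ are the logarithmic rates at which $\cE$ decreases when all masses, or all spring constants, are increased. These Hellmann--Feynman relations, with Eq.~(\ref{parts}), give the four energies per unit area. We define the four parts of the pressure by differentiating them with respect to $d$. Regarding $\Phi$ as a function of $y$, $\chi_1$ and $\chi_2$, we have in both cases
\begin{equation}
kX=\int d\kappa\,w\int dy\sum_i\theta_i\chi_i\frac{\partial\Phi}{\partial\chi_i},\qquad
uX=\int d\kappa\,w\int dy\sum_i(1-\theta_i)\chi_i\frac{\partial\Phi}{\partial\chi_i}.
\label{uk}
\end{equation}
In this section $u$, $k$, $\phi$, $\rho$ and $\eta$ refer to whichever $X$ is chosen. For the pressure, $\eta=240d^4F/\pi^2$.

Under $\chi_i\to\chi_i/\zeta$ we find, omitting the index $i$,
\begin{equation}
\frac1r=1+\frac{2\zeta+2\sqrt{\zeta(\zeta+y^2\chi)}}{y^2\chi},\qquad
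\frac1{\tilde r}=\frac1{jr}+\frac{j-1/j}{j+r},\qquad j=\frac2{y^2}-1\ge1 .
\end{equation}
The first expression is increasing and concave in $\zeta$. The second is increasing and concave in $1/r$, and hence in $\zeta$. Monotonicity gives $\partial\Phi/\partial\chi_i>0$, so that $u\ge0$ and $k>0$.

A geometric mean of positive concave functions is concave, so $z^{-1/2}$ and $\tilde z^{-1/2}$ are concave in $\zeta$. For the pressure, $\ell^{-1/2}=(z^{-1}-1)^{1/2}$ is an increasing concave function of $z^{-1/2}$. Each term of $\Phi$ thus satisfies Eq.~(\ref{cone}). By Eq.~(\ref{schwarz}) so does $F$, and so does its integral over the gap width. The argument of Eq.~(\ref{chord}) now shows that {\it the inequalities (\ref{main}) hold for the pressure as well as for the energy.}

\subsection{Sign of the magnetic part}

At fixed $\kappa$, the total derivative of $\Phi$ is given by
\begin{equation}
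y\frac{d\Phi}{dy}=y\frac{\partial\Phi}{\partial y}-2\sum_i\theta_i\chi_i\frac{\partial\Phi}{\partial\chi_i}.
\end{equation}
We integrate the left-hand side by parts and use Eq.~(\ref{uk}). Writing $\Phi_1$ for the value of $\Phi$ at $y=1$, we obtain
\begin{equation}
(1-2k)X=\int d\kappa\,w\left[\Phi_1-\int_0^1dy\,y\frac{\partial\Phi}{\partial y}\right].
\label{mag}
\end{equation}
The two polarizations contribute to the last term with opposite signs, since at fixed $\chi_i$
\begin{equation}
y\frac{\partial r_i}{\partial y}=\frac{2r_i}{s_i},\qquad
y\frac{\partial\tilde r_i}{\partial y}=-\frac{2r_i}{s_i}Q_i,\qquad
Q_i=\frac{\epsilon_i(s_i+1)^2}{(\epsilon_i+s_i)^2}.
\end{equation}
Put $b_i=s_i-1$, so that $\epsilon_i=1+b_i(b_i+2)/y^2$. Then
\begin{equation}
1-Q_i=\frac{(1-y^2)\,b_i^2}{(b_i+y^2)^2}\ge0 .
\end{equation}

For both choices of $\ell$, the derivative $\ell'$ is increasing and $z\ell'(z)\le\ell(z)/(1-z)$. We also have $\tilde r_i\ge r_i$ and $1-z\ge1-r_i=2/(s_i+1)$. These facts give
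\begin{equation}
y\frac{\partial\Phi}{\partial y}\le z\ell'(z)\sum_i\frac{2(1-Q_i)}{s_i}
\le\ell(z)\,(1-y^2)\sum_i\frac{b_i^2(b_i+2)}{(b_i+y^2)^2(b_i+1)}.
\label{step}
\end{equation}
To bound the last fraction, set $\tau=\sqrt2\,y$. We use $(b+y^2)^2\ge b(b+\tau^2)$ and then $(b+\tau^2)(b+1)\ge b(1+\tau)^2$:
\begin{equation}
\frac{b^2(b+2)}{(b+y^2)^2(b+1)}
\le1+\frac{b(1-\tau^2)-\tau^2}{(b+\tau^2)(b+1)}
\le1+\max\left\{0,\frac{1-\tau}{1+\tau}\right\}.
\end{equation}

Because $\xi^2\chi_i$ is nondecreasing, $z$ is largest at $y=1$, where $\tilde z=z$. Thus $2\ell(z)\le\Phi_1$ for all $y$, and Eq.~(\ref{step}) gives
\begin{align}
\int_0^1dy\,y\frac{\partial\Phi}{\partial y}
&\le\Phi_1\left[\int_0^1(1-y^2)\,dy+\frac1{\sqrt2}\int_0^1\frac{1-\tau}{1+\tau}\,d\tau\right]\nonumber\\
&=\Phi_1\left[\frac23+\frac{2\ln2-1}{\sqrt2}\right]<0.94\,\Phi_1 .
\end{align}
The right-hand side of Eq.~(\ref{mag}) is therefore positive, and
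\begin{equation}
0<k<\tfrac12 .
\label{half}
\end{equation}
The magnetic energy is always lowered. By Eq.~(\ref{phi}), {\it the field supplies more than half of the energy and of the pressure, for any two such half-spaces at any distance.} The magnetic pair of Sec.~\ref{sec:optimal} shows that this does not extend to general bodies.

\subsection{Effect of retardation}

If $\kappa d$ is taken as the integration variable in Eq.~(\ref{lif}), then $d$ appears only in an overall power and in the arguments of the $\chi_i$. Comparison with Eq.~(\ref{uk}) gives, for the pressure,
\begin{equation}
-\frac{\partial\ln F}{\partial\ln d}=4-2k .
\label{exponent}
\end{equation}
The corresponding exponent of the energy is $3-2k$, with its own value of $k$. The kinetic and magnetic parts can thus be read off from the local power law of the total.

Equations (\ref{half}) and (\ref{exponent}) show that {\it $d^3F$ is strictly decreasing and $d^4F$ is strictly increasing.} In particular, the nonretarded formula, which is obtained from the limit of $d^3F$ as $d\to0$, overestimates the pressure at every distance. The two limiting powers are due to Lifshitz \cite{lifshitz}, and approximations to the crossover are available \cite{macdowell}. We know of no earlier proof that the exponent stays between them for all such media.

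The range $1/2<\phi\le3$ cannot be narrowed. For two plasmas, $\theta_i=1$, so that $u=0$ and $\phi=1-k$. Since $d^3F$ has a finite limit as $d\to0$ \cite{lifshitz}, Eq.~(\ref{exponent}) forces $k$ to come arbitrarily close to $1/2$. The same holds for the energy. For the other end, take $\chi_i=\chi_0\omega_0^2/(\omega_0^2+\xi^2)$. As $\omega_0\to\infty$ we have $\theta_i\to0$ and $k\to0$. If we then let $\chi_0\to0$, $X$ becomes quadratic in $\chi_0$, so that $u\to2$ and $\phi\to3$.

\section{FIELD AND MATTER INTERPRETATIONS}
\label{sec:theories}

Koashi and Ueda \cite{koashi} pointed out that matter modes are at work even in an ideal conductor, where they shield the field. They concluded that it is not strictly correct to identify the Casimir energy with an energy of the field. Equation~(\ref{share}) bounds the error of this identification. Whenever $\cE_{\rm id}$ is finite, $\eta$ tends to one at high density, so both $u$ and $k$ tend to zero. The interaction energy of ideal conductors of any shape is then entirely field energy, half electric and half magnetic. For plates whose pressure is $90\%$ of the ideal value, the share of the field already lies between $0.89$ and $1.11$. This is compatible with Refs.~\cite{jaffe,nikolic}: the charges are needed to produce the interaction, but in this limit they store none of it.

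The lower bound in Eq.~(\ref{main}) governs the opposite regime. When the pairwise sum is accurate, $u+k$ is close to $2$, and the changes in the matter energies are as large as they can be. The two classical approximations also bound the exact energy jointly. From Eq.~(\ref{chord}),
\begin{equation}
\cE\le\left(\cE_{\rm pair}^{-1/2}+\cE_{\rm id}^{-1/2}\right)^{-2}.
\label{joint}
\end{equation}
This is stronger than both $\cE\le\cE_{\rm pair}$ and $\cE\le\cE_{\rm id}$, and Eq.~(\ref{extreme}) shows that it is optimal.

The asymmetry described in Ref.~\cite{koashi} favors the matter. It concerns which fluctuations can be made to appear in a formula by a choice of operator ordering. The expectation values studied here involve no such choice, and their asymmetry favors the field. Both matter energies can be negligible compared with $E$, whereas the electric energy always drops by at least $|E|/2$. The matter can hold the whole Casimir energy only if a rise in magnetic energy cancels this drop. That can occur for the mixtures of Sec.~\ref{sec:optimal}, but never for isotropic half-spaces.

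\section{SUMMARY}
\label{sec:summary}

We have divided the zero-point energy of the combined matter-field modes into four gauge-invariant parts. Their interaction contributions are finite without a cutoff, and their ratios to the total are fixed by two numbers $u$ and $k$. The possible values of these numbers are given by Eq.~(\ref{main}), which follows from a sign rule and from the concavity of $|E|^{-1/2}$ in the inverse density.

The share of the field ranges from $-1$ to $3$, and it differs from one by at most $2(1-\sqrt\eta)$. Between isotropic half-spaces it exceeds $1/2$, and the local exponent of the pressure lies strictly between $3$ and $4$.

These results assume zero temperature, a vacuum between the bodies, and a linear response of the form (\ref{chi}). The bodies that establish optimality in Sec.~\ref{sec:optimal} have a nonlocal response. We have not determined whether local isotropic bodies of general shape fill the same region.

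\end{document}
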